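\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\dfn}[1]{\textit{#1}}
\newcommand{\xp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{The sizes of maximal graphs in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every proper minor-closed class, the least number of edges of an edge-maximal graph on $n$ vertices, divided by $n$, converges.
We show that the difference between the largest and the least number of edges of such a graph is either bounded or asymptotic to $cn$ for some $c>0$.
This answers questions of McDiarmid and Przykucki, who proved convergence when all excluded minors are 2-connected, and a dichotomy when there is a single connected excluded minor.
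We describe every edge-maximal graph of large treewidth locally as a clique sum over a triangulated disk, give a condition under which such clique sums are edge-maximal, and use it to construct edge-maximal graphs of prescribed order.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges.
A class $\F$ of graphs is \dfn{minor-closed} if it contains all minors of its members, and \dfn{proper} if it omits some graph.
We only consider classes that have graphs of every order.
A graph $G\in\F$ is \dfn{maximal} if $G+e\notin\F$ for every non-edge $e$ of $G$.
Let $\sat(n)$ and $\ex(n)$ be the least and the largest number of edges of a maximal graph on $n$ vertices, and let $\gap(n)=\ex(n)-\sat(n)$.
Following McDiarmid and Przykucki \cite{MP}, we call $\F$ \dfn{pure} if $\gap(n)$ is always zero, \dfn{near-pure} if it is bounded but not always zero, and \dfn{linearly impure} if $\liminf \gap(n)/n>0$.

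Planar graphs form a pure class, by Euler's formula.
McDiarmid and Wood \cite{MW} showed that the graphs embeddable in any fixed surface form a pure or near-pure class.
Linklessly embeddable graphs behave differently.
For them $\ex(n)=4n-10$ when $n\ge4$, while Naimi, Pavelescu, and Pavelescu \cite{NPP} used clique sums to show that $\sat(n)<\frac{25}{12}n$ when $n\ge 13$.

For an arbitrary proper minor-closed class, Kapadia and Norin \cite{KN} proved that $\ex(n)$ is the sum of a linear function and an eventually periodic one.
Less is known about $\sat(n)$, since a minor of a maximal graph need not be maximal.
McDiarmid and Przykucki \cite{MP} proved that $\sat(n)/n$ and $\gap(n)/n$ converge if all excluded minors are 2-connected.
They also proved that a class with a single, connected, excluded minor is pure, near-pure, or linearly impure.
They left convergence open in general, and asked whether these are the only three possibilities when there are several excluded minors, or disconnected ones.
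Aires \cite{A} also raised the question of whether $\sat(n)/n$ has a limit.
When finitely many subgraphs are forbidden instead of minors, the limit can fail to exist \cite{P}.

In Section 2, we give two constructions of maximal graphs.
The first produces maximal graphs whose orders and sizes are in arithmetic progression.
The second turns a very large maximal graph into one of prescribed order with almost the same edge-to-vertex ratio.
Together they answer these questions for all classes.

\medskip
\noindent\textbf{Theorem.}
For every proper minor-closed class, the limits $\alpha=\lim \sat(n)/n$ and $\beta=\lim\ex(n)/n$ exist.
If $\alpha=\beta$, then every maximal graph on $n$ vertices has $\alpha n+O(1)$ edges.
Hence either $\gap(n)$ is bounded, or $\gap(n)\sim cn$ with $c>0$.
In particular, the class is pure, near-pure, or linearly impure.
\medskip

In Section 3, we prove the result on clique sums on which both constructions depend.
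We carry over to arbitrary classes two ideas used for linkless graphs in \cite{NPP}.
One is to prove that a clique sum is maximal by contracting one summand, so that a new edge becomes a forbidden edge of another; arguments of this kind also appear in \cite{MP}.
The other, which goes back to J{\o}rgensen \cite{J}, is to enlarge a maximal graph by subdividing an edge and joining all the new vertices to the same two vertices.
To find a place where these operations apply, we use the flat walls and irrelevant vertices of Robertson and Seymour \cite{RS13,RS22}.

\section{Two constructions of maximal graphs}

We fix the class $\F$ and an integer $t$ with $K_t\notin\F$.
All constants, including those implied by $O(\cdot)$, depend only on $\F$.
The class has finitely many excluded minors \cite{RS20}.
Its members have bounded average degree \cite{Ma}, so they can be oriented with bounded outdegrees.
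Set
\[\alpha=\liminf \sat(n)/n,\qquad \beta=\limsup \ex(n)/n.\]

A \dfn{model} of $G$ in $G'$ assigns to the vertices of $G$ disjoint connected \dfn{branch sets} in $G'$, so that adjacent vertices receive adjacent sets.
The next lemma is the simplest form of the contraction argument.

\begin{lemma}\label{contract}
Let $G$ be maximal, and let $G'\in\F$ contain a model of $G$.
Then adjacent branch sets correspond to adjacent vertices of $G$, and a vertex in no branch set has neighbors in fewer than $t$ branch sets.
\end{lemma}

\begin{proof}
If the first assertion fails, then $G+e$ is a minor of $G'$ for some non-edge $e$.
If a vertex in no branch set is adjacent to the branch sets of $x$ and $y$, we can add it to one of them, so $xy\in E(G)$.
Thus the branch sets adjacent to it correspond to a clique of $G$.
\end{proof}

A \dfn{boundaried graph} is a graph with a list of distinct \dfn{boundary} vertices; its other vertices are \dfn{inner}.
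If $X$ and $Y$ have boundaries of the same length, $X\oplus Y$ is their union with the boundaries identified.
We call $Y$ and $Y'$ \dfn{equivalent} if they induce the same graph on the boundary and, for every $X$, the graphs $X\oplus Y$ and $X\oplus Y'$ are both or neither in $\F$, and both or neither maximal.
These two properties are expressible in monadic second-order logic.
So, by Courcelle's recognizability theorem \cite{C}, there are finitely many equivalence classes for each boundary length.

For $U\subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$.
To \dfn{replace} $U$ is to delete it and add a new set $U'$ of vertices, all of whose neighbors lie in $U'\cup N(U)$.
A pair of integers $(p,q)$ with $p\ge1$ is a \dfn{period} if, for some $n_0,m_0$ and all $j\ge1$, there is a maximal graph with $n_0+jp$ vertices and $m_0+jq$ edges.
The following proposition is proved in Section 3.

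\begin{proposition}\label{surgery}
There is an integer $w\ge1$ with the following property.
Let $G$ be maximal, $U\subseteq V(G)$, and $b\ge\max\{1,|N(U)|\}$.
Suppose $G[U\cup N(U)]$ has treewidth at least $w\sqrt b$. Then:
\begin{enumerate}
\item[(a)] adding any number of isolated vertices to $G$ gives a graph in $\F$;
\item[(b)] $U$ can be replaced by a smaller set so that the resulting graph $G_0$ is maximal, and $(|V(G)|-|V(G_0)|,\,|E(G)|-|E(G_0)|)$ is an integer combination of periods.
\end{enumerate}
\end{proposition}

\subsection{Families in arithmetic progression}
For graphs of small treewidth we use a standard pumping argument.
Suppose a boundaried graph $Y_1$ contains an equivalent boundaried graph $Y_0$ as a proper induced subgraph, and the inner vertices of $Y_0$ are inner in $Y_1$ and have all their neighbors in $Y_0$.
We then call $(Y_0,Y_1)$ a \dfn{pump}.
Let $\Phi(Y)$ be the boundaried graph obtained from $Y_1$ by substituting $Y$ for $Y_0$, and let $Y_j=\Phi^j(Y_0)$.
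The map $\Phi$ preserves equivalence, so all $Y_j$ are equivalent.
Thus, if $X\oplus Y_1$ is maximal, so is $X\oplus Y_j$ for every $j\ge0$.
Consecutive graphs in this family differ by a fixed period.

\begin{lemma}\label{pump}
There is a constant $c_1$ such that every maximal graph with treewidth less than $w$ and more than $c_1$ vertices has the form $X\oplus Y_1$, for a pump $(Y_0,Y_1)$ with $|V(Y_1)|\le c_1$.
\end{lemma}

\begin{proof}
Take a rooted tree decomposition with bags of size at most $w$ in which each node has at most two children.
For a node $x$, let $Y^x$ be the graph induced by the bags at and below $x$, with the bag of $x$ as its boundary, and let $i(x)$ be its number of inner vertices.
Descend from the root to a leaf, always choosing a child with the largest value of $i$.
Read upwards, the values on this path start at 0, never decrease, and grow in one step from $i$ to at most $2i+2w$.

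Let $k$ be the number of equivalence classes with boundary length at most $w$.
If the graph is large, at least $k+1$ distinct values occur, and the first $k+1$ are bounded by a constant.
Two nodes with different values among these have equivalent graphs $Y^x$, and these form the pump.
\end{proof}

\begin{theorem}\label{bounded}
If $\alpha=\beta$, then $|E(G)|-\alpha|V(G)|$ takes only finitely many values on maximal graphs $G$.
\end{theorem}

\begin{proof}
Since $\alpha=\beta$, every period $(p,q)$ satisfies $q=\alpha p$.
Among the maximal graphs with a given value of $|E(G)|-\alpha|V(G)|$, choose $G$ of least order.
By Proposition~\ref{surgery}(b), with $U=V(G)$ and $b=1$, the treewidth of $G$ is less than $w$.
If $G$ had more than $c_1$ vertices, Lemma~\ref{pump} would give a smaller maximal graph $X\oplus Y_0$ with the same value.
So every value is attained on at most $c_1$ vertices.
\end{proof}

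\subsection{Graphs of prescribed order}
We first show how to add vertices to a maximal graph, and then how to remove them.

\begin{lemma}\label{pad}
There is a constant $c_2$ such that, if a maximal graph $G$ has $n>c_1$ vertices and $m$ edges, then for each $s\ge c_2$ some maximal graph has $n+s$ vertices and $m+O(s)$ edges.
\end{lemma}

\begin{proof}
\textit{Case 1.} The treewidth of $G$ is at least $w$.
Use Proposition~\ref{surgery}(a) to add $s$ isolated vertices, and then add edges until the graph is maximal.
By Lemma~\ref{contract}, no edge is added within $V(G)$, and each new vertex has fewer than $t$ neighbors in $V(G)$.
The new vertices span $O(s)$ edges.

\textit{Case 2.} The treewidth of $G$ is less than $w$.
Write $G=X\oplus Y_1$ as in Lemma~\ref{pump}, and let $p=|V(Y_1)|-|V(Y_0)|$.
As in \cite{KN}, we use the labeled graph minor theorem \cite[1.7]{RS23}: in any infinite sequence of graphs with vertex labels from a finite set, some graph has a model in a later one in which the branch set of each vertex contains a vertex with the same label.
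Apply it to the inner parts of the graphs $Y_j$, labeling each vertex by its set of boundary neighbors.
We get $i<j$ and a model of $Y_i$ in $Y_j$ in which each boundary vertex is its own branch set.
There are finitely many pumps to consider, so $j$ is bounded.

For $s\ge ip$, write $s=(i+h-1)p+r$ with $h\ge1$ and $0\le r<p$.
Reduce $Y_j$ towards $Y_i$, contracting or deleting one inner vertex at a time, and stop at a graph $Y'$ with $r$ more vertices than $Y_i$.
Then $X\oplus\Phi^h(Y')$ has $n+s$ vertices, and it lies in $\F$ because it is a minor of $X\oplus Y_{j+h}$.
Add edges to it to get a maximal graph $G'$.

The maximal graph $X\oplus Y_{i+h}$ has $m+O(s)$ edges.
It has a model in $G'$ in which every vertex, except for the inner vertices of $Y'$, is its own branch set.
By Lemma~\ref{contract}, every added edge meets an inner vertex of $Y'$, and each such vertex has fewer than $t$ neighbors outside $Y'$.
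So $G'$ has $m+O(s)$ edges.
\end{proof}

The proof of the next lemma follows the method of protrusion replacement \cite{BFL}.
Baste, Sau, and Thilikos \cite{BST} proved a bound of this kind for replacements that preserve small minors; here we must preserve maximality.

\begin{lemma}\label{shrink}
If $G$ is maximal and $U\subseteq V(G)$, then $U$ can be replaced by a set of $O(|N(U)|+1)$ vertices so that the resulting graph is maximal.
\end{lemma}

\begin{proof}
We may assume that $U$ cannot be replaced by a smaller set while keeping the graph maximal.
The same then holds for every $Z\subseteq U$.
For real $b\ge1$, let $f(b)$ be the largest size of a set $Z\subseteq U$ with $|N(Z)|\le b$.
For such a set, $G[Z\cup N(Z)]$, with boundary $N(Z)$, is a smallest member of its equivalence class.
So $f(b)$ is bounded in terms of $b$.

By Proposition~\ref{surgery}(b), $G[Z\cup N(Z)]$ has treewidth less than $w\sqrt b$.
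So we can delete at most $2w\sqrt b$ of its vertices and divide the rest into two parts, with no edges between them, each containing at most $2b/3$ vertices of $N(Z)$.
Let $b_0=(36w)^2$.
For $b\ge3b_0$, this gives
\[f(b)\le f(b_1)+f(b_2)+2w\sqrt b,\]
where $b_1=\theta b+2w\sqrt b$ and $b_2=(1-\theta)b+2w\sqrt b$ for some $\theta\in[\frac13,\frac23]$.
Note that $b_0\le b_i\le\frac34b$ and $\sqrt{b_1}+\sqrt{b_2}\ge\frac43\sqrt b$.
Choose a constant $K\ge1$ such that $f(b)\le K(b-18w\sqrt b)$ for $b_0\le b\le3b_0$.
This inequality follows for all larger $b$ by induction, since
\[f(b)\le K\bigl(b+4w\sqrt b-24w\sqrt b\bigr)+2w\sqrt b\le K\bigl(b-18w\sqrt b\bigr).\qedhere\]
\end{proof}

\begin{theorem}\label{ratio}
Let $\gamma$ be the limit of the edge-to-vertex ratios of a sequence of maximal graphs whose orders tend to infinity.
Then for every $n$ there is a maximal graph with $n$ vertices and $\gamma n+O(\sqrt n)$ edges.
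\end{theorem}

\begin{proof}
Let $\nu$ be a large integer.
Choose a maximal graph $G$ with at least $2\nu$ vertices whose ratio $\gamma'$ is within $1/\nu$ of $\gamma$.
Choose $h\ge1$ and $\lambda\in[\frac14,\frac12]$ with $\lambda^h|V(G)|=\nu$, and put $\nu_j=\lambda^j|V(G)|$.
Orient $G$ with bounded outdegrees $d^+(v)$.
We construct sets $V(G)=V_0\supseteq V_1\supseteq\dots\supseteq V_h$.
Let $B_j$ denote the set of vertices of $V_j$ with a neighbor outside $V_j$.

A graph of order $k$ in $\F$ has a set of $O(\sqrt k)$ vertices whose deletion leaves two mutually nonadjacent parts of order at most $2k/3$ \cite{AST}.
Applying this recursively, we order $V_j$ so that the edges of $G[V_j]$ leaving any initial segment are covered by $O(\sqrt{|V_j|})$ vertices.
Given three finite nonatomic measures on an interval, some union of at most three subintervals carries the fraction $\lambda$ of each \cite{SW}.
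Regarding the vertices as unit intervals, we find at most three intervals of our ordering that carry, up to $O(1)$, the fraction $\lambda$ of each of $|V_j|$, $|B_j|$, and $\sum_{v\in V_j}d^+(v)$.
Let $V_{j+1}$ consist of these intervals and $O(\sqrt{|V_j|})$ vertices covering the edges of $G[V_j]$ that leave them.
Every vertex of $B_{j+1}\setminus B_j$ is a covering vertex.
Hence
\[\varepsilon_j=\max\Bigl\{\bigl||V_j|-\nu_j\bigr|,\ |B_j|,\ \Bigl|\sum_{v\in V_j}(d^+(v)-\gamma')\Bigr|\Bigr\}\]
satisfies $\varepsilon_0=0$ and $\varepsilon_{j+1}\le\lambda\varepsilon_j+c\sqrt{|V_j|}$ for a constant $c$.
If $\nu\ge(11c)^2$, then $\varepsilon_j\le11c\sqrt{\nu_j}$ for all $j\le h$.
Indeed, this bound gives $|V_j|\le2\nu_j$, and therefore
\[\varepsilon_{j+1}\le\bigl(11\sqrt\lambda+\sqrt{2/\lambda}\bigr)c\sqrt{\nu_{j+1}}\le11c\sqrt{\nu_{j+1}}.\]

So $G[V_h]$ has $\nu+O(\sqrt\nu)$ vertices and $\gamma\nu+O(\sqrt\nu)$ edges, and $|B_h|=O(\sqrt\nu)$.
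Apply Lemma~\ref{shrink} to $U=V(G)\setminus V_h$, for which $N(U)=B_h$.
The new edges lie in a subgraph of order $O(\sqrt\nu)$.
So we obtain a maximal graph with $\gamma\nu+O(\sqrt\nu)$ edges whose order is within $K\sqrt\nu$ of $\nu$, for a constant $K$.
For large $n$, take $\nu=n-\lceil(K+1)\sqrt n\rceil$ and add the missing vertices by Lemma~\ref{pad}.
For bounded $n$, any maximal graph will do.
\end{proof}

Taking $\gamma=\alpha$ and $\gamma=\beta$ shows that $\sat(n)/n\to\alpha$ and $\ex(n)/n\to\beta$.
With Theorem~\ref{bounded}, this proves the theorem in the introduction.

\begin{remark}
Theorem~\ref{ratio} gives $\sat(n)\le\alpha n+O(\sqrt n)$.
When $\alpha<\beta$, we do not know whether $\sat(n)-\alpha n$ must be bounded, or whether $\alpha$ must be rational.
\end{remark}

\section{Clique sums over a triangulated disk}

This section is devoted to the proof of Proposition~\ref{surgery}.
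Drawings and homeomorphisms are piecewise linear, homeomorphisms preserve orientation, and distances in the plane are measured in the maximum norm.
An \dfn{$r$-wall} is a subdivision of the brick pattern with $r$ disjoint horizontal \dfn{rows} and $r$ disjoint zigzag \dfn{columns}.
A \dfn{separation} $(X,Y)$ of a graph is a pair of sets covering its vertices, with no edge between $X\setminus Y$ and $Y\setminus X$.
For a vertex set $B$, a \dfn{$B$-reduction} is obtained by repeatedly choosing a separation with $B\subseteq X$, $|X\cap Y|\le3$ and $Y\setminus X\ne\emptyset$, deleting $Y\setminus X$, and making $X\cap Y$ a clique.
For a cycle $C$, a \dfn{$C$-cross} is a pair of disjoint paths whose ends alternate on $C$ and which are otherwise disjoint from $C$.

We use three known results.
The first combines the linear grid theorem \cite{DH} with the flat wall theorem in the form given in \cite{KTW}.
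The second is the two paths theorem, also proved in \cite{KTW}.
The third is the main result of \cite{RS22}, applied to one vertex at a time after subdividing edges.

\begin{theorem}[\cite{DH,KTW,RS22}]\label{tools}\
\begin{enumerate}
\item[(a)] There are constants $a,\kappa$ such that every $G\in\F$ of treewidth at least $\kappa r$, where $r\ge2$, has a set $A$ of at most $a$ vertices and a separation $(X,Y)$ of $G-A$ with the following properties.
The graph $G[Y]$ contains an $r$-wall each of whose rows meets $B=X\cap Y$, and some $B$-reduction of $G[Y]$ can be drawn in a disk with $B$ on the boundary.
\item[(b)] If a graph with a cycle $C$ has no $C$-cross, then some $V(C)$-reduction of it can be drawn in the plane with $C$ bounding a face.
\item[(c)] For every $k$ there is an $\ell$ with the following property.
Let a graph have a plane subgraph containing $\ell$ disjoint nested cycles, and let $D$ be the closed disk bounded by the outermost one.
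Suppose all edges at vertices drawn in $D$ belong to the plane subgraph.
If at most $k$ pairs of vertices, none drawn in $D$, can be joined by disjoint paths, then the paths can be chosen to avoid the open disk bounded by the innermost cycle.
\end{enumerate}
\end{theorem}

Let $G$, $U$ and $b$ be as in Proposition~\ref{surgery}, with $w$ still to be chosen.
Apply Theorem~\ref{tools}(a) to $G[U\cup N(U)]$ with $r=\lfloor w\sqrt b/\kappa\rfloor$, obtaining $A$, $Y$ and $B$.

For $B\subseteq V\subseteq Y$, the \dfn{torso} on $V$ is obtained from $G[V]$ by making the neighborhood in $V$ of each component of $G[Y]-V$ a clique.
Choose $V$ minimal such that these neighborhoods have size at most three and the torso can be drawn in a disk with $B$ on the boundary.
The vertex set of the $B$-reduction has both properties, so $V$ exists.
Let $\Gamma$ be the torso, so drawn, and call its vertices \dfn{ground vertices}. Then
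\begin{equation}\label{four}
\text{every connected }Z\subseteq V\setminus B\text{ has at least four neighbors in }\Gamma.
\end{equation}
Otherwise, contracting $Z$ to a vertex and exchanging that vertex for a clique on its neighbors would give a drawing of the torso on $V\setminus Z$.
In particular, the inside of every triangle of $\Gamma$ is a face, and $\Gamma$ contains no $K_4$.
For a nonempty clique $S$ of $\Gamma$, the \dfn{piece} at $S$ is the union of the components of $G[Y]-V$ whose neighborhood in $V$ is $S$. It may be empty.

It is convenient to represent a piece by a single vertex.
A \dfn{patch} is a boundaried graph whose boundary consists of $A$, in a fixed order, followed by one, two or three \dfn{roots}.
If there are at least two roots, we require a connected set of inner vertices adjacent to all of them.
A \dfn{diagram} $\Theta$ is a graph containing $A$, with an independent set of \dfn{marked} vertices outside $A$, each carrying a patch whose roots are its neighbors.
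The order of the roots numbers the edges at a marked vertex.
To \dfn{expand} a marked vertex is to substitute its patch for it, and $\xp\Theta$ is the graph obtained by expanding all of them.
A diagram may have a subgraph, disjoint from $A$, drawn in the plane; expanded patches are left undrawn.
It is \dfn{flat} on a set $R$ if every vertex drawn in $R$ has all its edges drawn, and numbered clockwise if the vertex is marked.

We now build a diagram $\Lambda$ for $G$.
Take the ground vertices and those edges of $\Gamma$ that belong to $G$.
For each clique $S$ that is a single vertex or has a nonempty piece, add a marked vertex joined to $S$.
Draw it inside $S$ if $S$ is a triangle, and next to the vertex or edge $S$ otherwise, without crossing $\Gamma$.
Its patch has roots $S$, in clockwise order.
It consists of the piece at $S$, the edges from the piece to $S\cup A$, and, if $|S|=1$, the edges from $S$ to $A$.
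A ground vertex is \dfn{located} where it is drawn, and a vertex of a piece is located at its marked vertex.
Other vertices have no location.

\begin{lemma}\label{square}
Let $L_0\ge100$ be a constant integer and let $w$ be large enough.
After a homeomorphism of the plane, there is $L\ge L_0$ such that the squares $Q_i=[-iL,iL]^2$ have the following properties.
\begin{enumerate}
\item[(i)] $\Lambda$ contains a wall $W$ whose bricks are $2\times1$ rectangles, in the usual pattern, covering a neighborhood of $Q_{21}$.
\item[(ii)] No vertex of $N(U)$ is located in $Q_{21}$.
\item[(iii)] For every patch carried in $Q_{20}$, each axis-parallel square of side $L/L_0$ in $Q_{20}$ contains a marked vertex with an equivalent patch.
\item[(iv)] From each marked vertex $c$ in $Q_{20}$ there are $\deg(c)$ drawn paths of $\Lambda$, disjoint except at $c$, that leave $Q_{20}$.
\end{enumerate}
\end{lemma}

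\begin{proof}
Map the $r$-wall into $\Lambda$ by sending each piece to its marked vertex.
Every row contains a ground vertex, so a piece meets at most three rows.
Hence every column contains a ground vertex, and a piece meets at most three columns.
The images of the unions of a row and a column are connected and pairwise intersect, and no set of fewer than $r/3$ vertices meets them all.
So the plane graph $\Lambda$ has treewidth at least $r/3-1$, and by \cite{DH} it contains a wall of size linear in $r$.
Pass to a subwall of linear size that lies inside its own outer cycle, and straighten it by a homeomorphism.

This wall covers more than $b$ disjoint squares whose side is linear in $w$.
In one of them no vertex of $N(U)$ is located.
Divide that square into $(84L_0)^2$ equal squares.
If one of these contains fewer equivalence classes of patches than the whole square, move to it and repeat.
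The number of steps is bounded independently of $w$.
Taking the last square as $Q_{21}$ gives (i)--(iii).

For (iv), let $S$ be the neighborhood of $c$.
By (i), the set $B$ lies outside $Q_{21}$.
By (\ref{four}) and Menger's theorem, $\Gamma$ has $|S|$ disjoint paths from $S$ to $B$, and we may take each of them to be induced.
Any edge of these paths that is not in $G$ can be rerouted through a marked vertex adjacent to both its ends.
The vertex $c$ is not used, since each path has only one vertex in $S$.
No marked vertex is used twice, since the paths are disjoint and induced.
\end{proof}

We finish the construction of $\Lambda$ by expanding the marked vertices whose pieces meet $N(U)$, and adding all remaining vertices and edges of $G$, undrawn.
Now $\xp\Lambda=G$, and $\Lambda$ is flat on $Q_{20}$.
Every edge of $\Gamma$ or $\Lambda$ that meets $Q_{20}$ lies in a brick, so its diameter is at most 2.

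Call a patch \dfn{admissible} if it is equivalent to a patch of $\Lambda$ carried in $Q_{20}$.
For $0\le i\le16$, consider the annulus $R_i=Q_{i+3}\setminus Q_i$ and its open middle third $M_i=(\operatorname{int}Q_{i+2})\setminus Q_{i+1}$.
Let $\Lambda'$ be a diagram that is flat on $R_i$ and agrees with $\Lambda$ there.
An \dfn{$i$-embedding} of a diagram $\Theta$ in $\Lambda'$ is an embedding $f$ of $\Theta$ in the topological space $\Lambda'\cup M_i$ that fixes $A$ and satisfies the following for every vertex $x$.
\begin{itemize}
\item If $f(x)\in M_i$ and $x$ is marked, then its patch is admissible and its edges leave $f(x)$ in clockwise order.
\item If $f(x)\notin M_i$ and $x$ is marked, then $f(x)$ is a marked vertex with an equivalent patch, and each edge at $x$ starts along the edge at $f(x)$ with the same number.
\item If $f(x)\notin M_i$ and $x$ is unmarked, then $f(x)$ is an unmarked vertex.
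\end{itemize}
Thus $\Theta$ may be drawn freely in $M_i$.
The next lemma says that nothing is gained by this freedom.
It is a variant of the rerouting arguments for homogeneous walls in \cite{RS13,BST}.

\begin{lemma}\label{free}
If $L_0$ is large enough, $\Theta$ has an $i$-embedding in $\Lambda'$, and $\xp\Theta\notin\F$, then $\xp{\Lambda'}\notin\F$.
\end{lemma}

\begin{proof}
We first make $\Theta$ small.
Since there are finitely many excluded minors, $\xp\Theta$ contains a subdivision $Z$ of a graph of bounded order that is not in $\F$.
Count the vertices of $A$ on $Z$ among its branch vertices, and attribute each edge of $Z$ to just one patch or to $\Theta$ itself.
Call a marked vertex \dfn{active} if its patch has a branch vertex as an inner vertex, or has an edge of $Z$ incident with a branch vertex.
There are boundedly many active vertices.
In any other patch the edges of $Z$, if there are any, form a single path between two roots, because there are at most three roots.
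Reroute this path through the marked vertex.

Now delete from $\Theta$ everything unused, except for $A$ and the active vertices with their edges and roots.
Suppress all vertices other than these and the branch vertices.
This gives a diagram $\Theta_0$ of bounded size with $\xp{\Theta_0}\notin\F$, and $f$ restricts to an $i$-embedding of $\Theta_0$.
Let $k$ be a constant bounding the numbers of vertices and edges of any diagram obtained from $\Theta_0$ by splitting unmarked vertices into vertices of degree three.
Take $\ell$ from Theorem~\ref{tools}(c).
Choose a constant $\rho$ such that, in the brick pattern, every unit square is strictly inside $\ell$ disjoint nested cycles that lie within distance $\rho$ of each of its points.

Next we move the vertices of $\Theta_0$ to vertices of $\Lambda'$.
If $L_0$ is large, there is a closed square annulus $\Omega\supseteq M_i$, at distance more than $\rho$ from the complement of $R_i$, whose boundary is at distance more than $\rho$ from all drawn images of vertices.
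Split the unmarked vertices in $\Omega$, within the plane, until they have degree at most three.
We still call the result $\Theta_0$, and still $\xp{\Theta_0}\notin\F$.
All marked vertices in $\Omega$ have admissible patches and clockwise edges.

For each vertex $x$ of $\Theta_0$ in $\Omega$, choose a vertex $x^*$ of $\Lambda$.
It is a marked vertex with an equivalent patch if $x$ is marked, and a vertex of degree three in $W$ otherwise.
By Lemma~\ref{square}(iii), for large $L_0$ we can arrange that the squares $I_x$ with centers $x^*$ and side $2\rho+2$ are disjoint and lie in $M_i$.
By (i) and (iv), there are $\deg(x)$ paths of $\Lambda$ in $I_x$ from $x^*$ to the boundary of $I_x$, disjoint except at $x^*$.
There is a homeomorphism of $\Omega$, fixing its boundary, that takes a small disk around each $f(x)$ onto $I_x$, and the points where the edges leave this disk to the ends of these paths.
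At marked vertices it can respect the numbering, since both orders are clockwise.
Apply it, and redraw $\Theta_0$ inside each $I_x$ along the paths.
Now $\Theta_0$ is embedded in $\Lambda'\cup\Sigma$, where $\Sigma=\Omega\setminus\bigcup\operatorname{int}I_x$.
Its vertices are at vertices of $\Lambda'$, none of them within distance $\rho$ of $\Sigma$.

It remains to move the edges.
Cover $\Sigma$ by unit squares $\sigma_1,\dots,\sigma_h$, each meeting $\Sigma$.
Suppose the image of $\Theta_0$ lies in $\Lambda'\cup\sigma_1\cup\dots\cup\sigma_j$.
Its union with $\Lambda'$ is a finite graph.
Remove from this graph the vertices of $\Theta_0$, together with short initial segments of their edges.
What remains of the edges of $\Theta_0$ is a set of at most $k$ disjoint paths.
By Theorem~\ref{tools}(c), applied to the $\ell$ cycles of $W$ around $\sigma_j$, we can reroute these paths within this graph so that they avoid $\sigma_j$.
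The new image lies in $\Lambda'\cup\sigma_1\cup\dots\cup\sigma_{j-1}$.
After $h$ steps, $\Theta_0$ is embedded in $\Lambda'$.

A marked vertex of $\Lambda'$ that lies on the image, but is not the image of a marked vertex, has degree at least two.
So it can be obtained by contracting a connected set in its patch.
It follows that $\xp{\Lambda'}$ has a minor obtained from $\xp{\Theta_0}$ by exchanging each patch for an equivalent one.
This minor is not in $\F$.
\end{proof}

Fix $L_0$ as in Lemma~\ref{free}, and then $w$ as in Lemma~\ref{square}.
We often use Lemma~\ref{free} in the following situation.
\begin{itemize}
\item[($*$)] $\Theta$ is flat on $Q_{i+2}$, has only admissible patches there, and agrees with $\Lambda'$ outside $Q_{i+1}$, undrawn parts included.
\end{itemize}
Here an $i$-embedding is given by a homeomorphism of $Q_{i+2}$ that is the identity near the boundary and takes a small square disjoint from $\Theta$ onto $Q_{i+1}$.

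Let $A_0$ be the set of vertices of $A$ incident with an edge of a patch of $\Lambda$ carried in $Q_{20}$.

\begin{lemma}\label{structure}
Let $x$ be a ground vertex in $Q_{16}$.
Then all edges of $\Gamma$ at $x$ belong to $G$, all faces of $\Gamma$ at $x$ are triangles, and the set of neighbors of $x$ in $A$ is $A_0$.
Moreover, $A_0$ is a clique, and Proposition~\ref{surgery}(a) holds.
\end{lemma}

\begin{proof}
Use ($*$) with $\Lambda'=\Lambda$ and $i=16$.
It shows that we stay in $\F$ whenever we add to the drawing of $\Lambda$ within $Q_{17}$, using admissible patches.
In particular we can add isolated vertices.
We can also add any edge of $\Gamma$ at $x$, so this edge is in $G$ by maximality.

Let $y,z$ be consecutive neighbors of $x$ in $\Gamma$.
If they are nonadjacent, the face between $xy$ and $xz$ contains no marked vertex of degree three.
We can then draw $yz$ in this face, contrary to maximality.
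So $xyz$ is a triangle.
Its inside is a face, and this is the face between $xy$ and $xz$ because $x$ has degree at least four.

Let $v\in A_0$, and take a patch carried in $Q_{20}$ with an edge at $v$.
Draw a copy of its marked vertex near $x$, with new roots, and join these roots to $x$.
Contracting all new vertices onto $x$ yields the edge $xv$, so $xv\in E(G)$.
Finally, draw a new vertex and give it a copy of the one-root patch of $x$.
This vertex is adjacent to all of $A_0$, and contracting it onto any vertex of $A_0$ shows that $A_0$ is a clique.
\end{proof}

So, in this region, $G$ consists of a triangulation joined to the clique $A_0$, with the pieces attached by clique sums over the sets $S\cup A_0$.
We now show that the triangulation can be changed.

For $0\le i\le13$, the annulus $M_i$ contains an induced cycle $C_i$ of $\Gamma$ enclosing $Q_{i+1}$.
To find it, take a cycle of $W$ running along the middle of $M_i$ and bypass its marked vertices by edges of $\Gamma$.
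As long as there is a chord, pass to that one of the two shorter cycles which encloses $Q_{i+1}$.
The length of $C_i$ is at least four, since its inside is not a face.

Let $T$ be a triangulation of the disk bounded by $C_0$, with boundary $C_0$, in which $C_0$ has no chord and every triangle bounds a face.
Delete from $G$ the ground vertices inside $C_0$ and the pieces at all cliques in the closed disk.
Insert $T$, and join its new vertices to $A_0$.
At any clique $S$ of $T$ having a vertex off $C_0$, we may now attach one copy of the piece at a clique $S_0$ of $\Gamma$ in $Q_3$.
The copy is attached to $A_0$ as the original is, and to $S$ by a bijection $S\to S_0$, which must preserve clockwise order if $|S|=3$.
We impose one condition.
\begin{itemize}
\item[($**$)] If an edge $xy$ receives a copy of a nonempty piece at $x_0y_0$, then each triangle $xyz$ receives a copy of the (possibly empty) piece at the triangle $x_0y_0z_0$ on the corresponding side of $x_0y_0$, with $x,y,z$ corresponding to $x_0,y_0,z_0$.
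\end{itemize}
We call the resulting graph a \dfn{refilling} of $G$.

\begin{lemma}\label{refill}
Every refilling $G'$ of $G$ is maximal.
\end{lemma}

\begin{proof}
Let $\Gamma'$ and $\Lambda'$ be the plane graph and the diagram of $G'$ that correspond to $\Gamma$ and $\Lambda$.
They agree with $\Gamma$ and $\Lambda$ outside $Q_2$.
Every new patch is admissible, except possibly a one-root patch with an empty piece, and that is a subgraph of an admissible patch.
After enlarging such patches, ($*$) gives a 1-embedding in $\Lambda$. So $G'\in\F$.

Let $uv$ be a non-edge of $G'$. We must show that $G'+uv\notin\F$.
Let $\Lambda''$ be obtained from $\Lambda'$ by expanding the patches that have $u$ or $v$ as an inner vertex, and adding $uv$, undrawn.
The \dfn{support} $S(u)$ is $\{u\}$ if $u$ is a ground vertex, and $S$ if $u$ is in the piece at $S$.
We regard each unchanged piece as a copy of itself.
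Since the edges of $C_0$ have empty pieces in $G'$, condition ($**$) then holds throughout $Q_{15}$.

For $i\in\{8,13\}$, let $\Gamma'_i$ be the part of $\Gamma'$ in the closed disk bounded by $C_i$.
Adding a vertex adjacent to all of $C_i$ turns it into a triangulation of the sphere with no separating triangle, which is 4-connected.
This has two consequences.
First, every clique $J$ of $\Gamma'$ in $Q_i$ is joined to $C_i$ by $|J|$ disjoint paths of $\Gamma'_i$.
Second, by Theorem~\ref{tools}(b), adding any new edge to $\Gamma'_i$ creates a $C_i$-cross.

\textit{Case 1.} Neither $u$ nor $v$ is located in $Q_7$.
Then $uv$ is a non-edge of $G$.
Form $\Theta$ from $\Lambda$ as $\Lambda''$ was formed from $\Lambda'$, so that $\xp\Theta=G+uv\notin\F$.
By ($*$), $\Theta$ has a 3-embedding in $\Lambda''$, so $G'+uv\notin\F$.

\textit{Case 2.} The vertex $u$ is located in $Q_7$, and $v$ is not located in $Q_{12}$.
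Put $i=8$ and $J=S(u)$.
If $u$ lies in a piece, let $H$ consist of this piece, its incident edges, and $uv$.
The piece is a copy of the piece at some clique $J_0$ of $\Gamma$, and we let $u_0$ be the vertex corresponding to $u$.
If $u$ is a ground vertex, let $H$ be the edge $uv$, and let $J_0=\{u_0\}$ for a ground vertex $u_0$ of $G$ in $Q_1$.
In both cases $u_0v$ is a non-edge of $G$, since $u_0$ has the same neighbors in $A$ as $u$, and all its other neighbors are located in $Q_8$.

We use the following construction, here and in Case 3.
Start with $\Lambda$.
If $|J|=3$, delete the marked vertex of $J_0$, if there is one.
Draw $|J|$ new vertices in a small disk $\delta$, and join them to the corresponding vertices of $J_0$ by drawn edges, each crossing the boundary of $\delta$ once.
Attach an undrawn copy of $H$, with the new vertices in place of $J$.
The vertices of $A$ are not copied.
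In the present case $v$ is not copied either, and we first expand the patch having it as an inner vertex, if any.
Call this diagram $\Theta$.

Choose $|J|$ disjoint paths of $\Gamma'_i$ from $J$ to $C_i$.
Take a homeomorphism of $Q_{i+2}$, equal to the identity near the boundary, that maps $\delta$ onto the disk bounded by $C_i$.
We can make it send the points where the new edges leave $\delta$ to the ends of the corresponding paths, provided that $J\to J_0$ preserves clockwise order when $|J|=3$.
Inside $C_i$, send the new edges along the paths and the new vertices to $J$.
Send the copy of $H$ to $H$.
This is an $i$-embedding of $\Theta$ in $\Lambda''$.
So it suffices to show that $\xp\Theta\notin\F$.
In the present case this holds because $G+u_0v$ is a minor of $\xp\Theta$.

\textit{Case 3.} Both $u$ and $v$ are located in $Q_{12}$, and $S(u)\cup S(v)$ is a clique.
We may assume that $u$ lies in a piece, and that $|S(u)|\le|S(v)|$ if $v$ does too.
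We apply the construction of Case 2 with $i=13$.
The subscript 0 denotes corresponding vertices of $G$, and pieces are included in $H$ with their incident edges.

\textit{Case 3.1.} $S(v)\subseteq S(u)$.
Then $v$ belongs to $S(u)$ or to the same piece as $u$.
Let $J=S(u)$, let $J_0$ be the clique from which this piece was copied, and let $H$ consist of the piece and $uv$.
Then $G+u_0v_0$ is a minor of $\xp\Theta$, and $u_0v_0$ is a non-edge of $G$.

In the remaining subcases there is a vertex $z\in S(v)\setminus S(u)$.
Since $\Gamma'$ contains no $K_4$, we have $|S(u)|\le2$.
Let $P$ be a path from $u$ to $z$ that starts with $uv$ and, if $v\ne z$, continues through the piece of $v$.

\textit{Case 3.2.} $S(u)=\{x\}$.
Let $J=\{x,z\}$ and $J_0=\{x_0,z_0\}$, where $z_0$ is any neighbor of $x_0$ in $\Gamma$.
Let $H$ consist of the piece of $u$ and $P$.
Contracting $P$ to an edge shows that $G+u_0z_0$ is a minor of $\xp\Theta$, and $u_0z_0$ is a non-edge of $G$.

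\textit{Case 3.3.} $S(u)=\{x,y\}$.
Let $J=\{x,y,z\}$, and take $J_0=\{x_0,y_0,z_0\}$ from ($**$).
Let $H$ consist of the pieces at $xy$ and at $J$, together with $uv$ if $v$ lies in the piece at $J$, and with $P$ otherwise.
By ($**$), the copy of $H$ restores the piece at $J_0$ that was deleted in forming $\Theta$.
So $\xp\Theta$ has $G+u_0v_0$ or $G+u_0z_0$ as a minor, and the added edge is a non-edge of $G$.

\textit{Case 4.} Both $u$ and $v$ are located in $Q_{12}$, and $S(u)\cup S(v)$ is not a clique.
Choose distinct nonadjacent vertices $x\in S(u)$ and $y\in S(v)$.
They are joined in $\Lambda''$ by an undrawn path through $uv$.
So the union of this path with $\Gamma'_{13}$ contains a $C_{13}$-cross.

Let $z$ be a ground vertex of $G$ in $Q_1$, with consecutive neighbors $y_1,y_2,y_3$ in $\Gamma$.
Then $y_1y_3$ is a non-edge of $G$, since $z$ has degree at least four and triangles bound faces.
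In $\Lambda$, split $z$ into an edge $z'z''$, where $z'$ takes the edges strictly between $zy_1$ and $zy_3$ on the side of $y_2$.
Add the edge $y_1y_3$, drawn so that it crosses $z'z''$ once and crosses nothing else.
For the resulting diagram $\Theta$, the graph $\xp\Theta$ has $G+y_1y_3$ as a minor.
As in Case 2, map a small disk around the crossing onto the disk bounded by $C_{13}$, and send the two crossing arcs along the cross.
This is a 13-embedding of $\Theta$ in $\Lambda''$, so $G'+uv\notin\F$.

Up to exchanging $u$ and $v$, these are all the cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{surgery}]
Part (a) is in Lemma~\ref{structure}.
For (b), let $T_0$ be the wheel with rim $C_0$ and hub $z_0$, and let $y',y,y''$ be consecutive vertices of $C_0$.
As in the families of \cite{J,NPP}, form $T_j$ by subdividing $z_0y$ with new vertices $z_1,\dots,z_j$ and joining each of them to $y'$ and $y''$.
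Since $y'$ and $y''$ are nonadjacent, every triangle of $T_j$ bounds a face.
Let $G_j$ be the refilling that uses $T_j$ and attaches no pieces.
By Lemma~\ref{refill} all $G_j$ are maximal, so $\pi=(1,3+|A_0|)$ is a period.

For a piece $P$, let $\pi(P)$ be the pair consisting of its number of vertices and the number of edges meeting it.
Suppose $P$ is a piece at a vertex or a triangle in $Q_3$.
For $1\le h\le j$, attach a copy of $P$ to $G_j$ at $z_h$ or at $z_{h-1}z_hy'$, respectively.
These graphs are refillings, so $\pi+\pi(P)$ is a period.
Now suppose $P$ is a piece at an edge in $Q_2$, and let $P',P''$ be the pieces at the two triangles containing that edge.
Attach copies of $P$ at the edges $z_{h-1}z_h$, and copies of $P',P''$ as required by ($**$).
No triangle contains two of these edges, so this is possible, and $\pi+\pi(P)+\pi(P')+\pi(P'')$ is a period.
Hence $\pi(P)$ is an integer combination of periods for every piece $P$ deleted in forming $G_0$.

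Let $\nu\ge2$ be the number of ground vertices of $G$ inside $C_0$.
By Lemma~\ref{structure} and Euler's formula,
\[\bigl(|V(G)|-|V(G_0)|,\ |E(G)|-|E(G_0)|\bigr)=(\nu-1)\pi+\sum_P\pi(P),\]
where the sum is over the deleted pieces.
By Lemma~\ref{square}(ii), all deleted vertices belong to $U$.
The only new vertex is $z_0$, and its neighbors lie in $V(C_0)\cup A_0\subseteq U\cup N(U)$.
So $G_0$ is obtained from $G$ by replacing $U$ with a smaller set.
\end{proof}

\begin{remark}
By Proposition~\ref{surgery} and Lemma~\ref{pump}, every class has a period.
So $\alpha$ is rational whenever the class is pure or near-pure.
If such a class contains all planar graphs, then it has maximal graphs of large treewidth, and the period $\pi$ shows that $\alpha$ is an integer.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} M. Aires, \textit{Saturation numbers for minors}, arXiv:2012.03155.

\bibitem{AST} N. Alon, P. Seymour, and R. Thomas, \textit{A separator theorem for nonplanar graphs}, J. Amer. Math. Soc. \textbf{3} (1990).

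\bibitem{BST} J. Baste, I. Sau, and D. M. Thilikos, \textit{Hitting minors on bounded treewidth graphs. IV. An optimal algorithm}, SIAM J. Comput. \textbf{52} (2023).

\bibitem{BFL} H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, and D. M. Thilikos, \textit{(Meta) kernelization}, J. ACM \textbf{63} (2016).

\bibitem{C} B. Courcelle, \textit{The monadic second-order logic of graphs. I. Recognizable sets of finite graphs}, Inform. and Comput. \textbf{85} (1990).

\bibitem{DH} E. D. Demaine and M. Hajiaghayi, \textit{Linearity of grid minors in treewidth with applications through bidimensionality}, Combinatorica \textbf{28} (2008).

\bibitem{J} L. K. J{\o}rgensen, \textit{Some maximal graphs that are not contractible to $K_6$}, report, Aalborg University, 1989.

\bibitem{KN} R. Kapadia and S. Norin, \textit{Densities of minor-closed graph classes are rational}, arXiv:2009.13482.

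\bibitem{KTW} K. Kawarabayashi, R. Thomas, and P. Wollan, \textit{A new proof of the flat wall theorem}, J. Combin. Theory Ser. B \textbf{129} (2018).

\bibitem{Ma} W. Mader, \textit{Homomorphieeigenschaften und mittlere Kantendichte von Graphen}, Math. Ann. \textbf{174} (1967).

\bibitem{MP} C. McDiarmid and M. Przykucki, \textit{On the purity of minor-closed classes of graphs}, J. Combin. Theory Ser. B \textbf{135} (2019).

\bibitem{MW} C. McDiarmid and D. R. Wood, \textit{Edge-maximal graphs on surfaces}, Canad. J. Math. \textbf{70} (2018).

\bibitem{NPP} R. Naimi, A. Pavelescu, and E. Pavelescu, \textit{New bounds on maximal linkless graphs}, arXiv:2007.10522.

\bibitem{P} O. Pikhurko, \textit{Results and open problems on minimum saturated hypergraphs}, Ars Combin. \textbf{72} (2004).

\bibitem{RS13} N. Robertson and P. D. Seymour, \textit{Graph minors. XIII. The disjoint paths problem}, J. Combin. Theory Ser. B \textbf{63} (1995).

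\bibitem{RS20} N. Robertson and P. D. Seymour, \textit{Graph minors. XX. Wagner's conjecture}, J. Combin. Theory Ser. B \textbf{92} (2004).

\bibitem{RS22} N. Robertson and P. D. Seymour, \textit{Graph minors. XXII. Irrelevant vertices in linkage problems}, J. Combin. Theory Ser. B \textbf{102} (2012).

\bibitem{RS23} N. Robertson and P. D. Seymour, \textit{Graph minors. XXIII. Nash-Williams' immersion conjecture}, J. Combin. Theory Ser. B \textbf{100} (2010).

\bibitem{SW} W. Stromquist and D. R. Woodall, \textit{Sets on which several measures agree}, J. Math. Anal. Appl. \textbf{108} (1985).

\end{thebibliography}

\end{document}
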